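# Rationally convex spheres and the number of rational generators of C(Y)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize, up to homeomorphisms of $\mathbb C^n$, the compact sets on which every continuous function is a uniform limit of rational functions. In $\mathbb C^2$ they are exactly the compact sets of dimension at most two, and the homeomorphism can be taken arbitrarily small. In particular, $\mathbb C^2$ contains a rationally convex topological 2-sphere. We deduce that, for a compact metrizable space $Y$, the algebra $C(Y)$ has $n$ rational generators if and only if $\dim Y\le n$ and $Y$ embeds in $\mathbb R^{2n}$.

## 1. Introduction

For a compact set $K\subset\mathbb C^n$, let $R(K)$ be the uniform closure of the quotients $P/Q$ of polynomials with $Q\ne0$ on $K$. If $R(K)=C(K)$, then $K$ is *rationally convex*: its complement is a union of algebraic hypersurfaces [St]. Functions $f_1,\dots,f_n\in C(Y)$ are *rational generators* if they embed $Y$ onto a set $K$ with $R(K)=C(K)$.

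Gupta and Shafikov [GS] record two questions. Is there a rationally convex topological 2-sphere in $\mathbb C^2$? What is the optimal number of rational generators of $C(M)$ for compact manifolds $M$ of a given dimension?

### Previous results

- Vodovoz and Zaidenberg [VZ] proved that $n+1$ generators, even polynomial ones, suffice for an $n$-dimensional polyhedron.
- Compact Lagrangian submanifolds are rationally convex (Duval–Sibony [DS]), also when they have transverse double points (Gayet [Ga]) or quadratic self-tangencies (Duval–Gayet [DG]).
- Shafikov and Sukhov [SS] extended that method to the singular Lagrangian surfaces of Givental and Nemirovski–Siegel. They obtained two smooth rational generators for every closed surface except $S^2$ and $\mathbb{RP}^2$.
- For $n\ge3$, a smooth compact domain in $\mathbb C^n$ with handles of index at most $n$ is isotopic to a rationally convex one (Cieliebak–Eliashberg [CE]). For $n=2$ there are obstructions [NS, MT], even in class $C^1$ [NRS].
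- Gompf [Go] proved that a tame 2-complex in a complex surface acquires a Stein neighbourhood basis after a small topological isotopy. This is weaker than rational convexity.

The preprint [BS] announces two rational generators for all surfaces, but its construction does not give this. It maps each face of the surface to a cone whose sections by complex lines $z_2=\mathrm{const}$ are Jordan curves. By the argument principle, the discs bounded by these curves lie in the rational hull.

### New results

Call a compact set $K\subset\mathbb C^n$ **thin** if every continuous map from a compact polyhedron of dimension at most $n-1$ to $\mathbb C^n$ is a uniform limit of maps into $\mathbb C^n\setminus K$. This property is invariant under homeomorphisms of $\mathbb C^n$. By general position, polyhedra and smooth submanifolds of dimension at most $n$ are thin.

For a bounded open set $U$, let $\mathcal H(U)$ be the group of homeomorphisms of $\mathbb C^n$ that are the identity outside $U$. It is complete for the metric $\|g-h\|_\infty+\|g^{-1}-h^{-1}\|_\infty$.

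**Theorem 1.** *For a compact set $K\subset\mathbb C^n$ the following are equivalent.*

(a) *$K$ is thin.*

(b) *There is a homeomorphism $h$ of $\mathbb C^n$ with $R(h(K))=C(h(K))$.*

(c) *For every bounded open $U\supset K$, the $h\in\mathcal H(U)$ with this property form a dense $G_\delta$ set.*

*These conditions imply $\dim K\le n$. For $n\le2$ they are equivalent to $\dim K\le n$.*

**Theorem 2.** *Let $Y$ be a compact metrizable space and $n\ge1$. Then $C(Y)$ has $n$ rational generators if and only if $\dim Y\le n$ and $Y$ embeds in $\mathbb R^{2n}$.*

With Whitney's embedding theorem, this answers both questions.

**Corollary 3.** *Every compact surface topologically embedded in $\mathbb C^2$, in particular every $S^2$ or $\mathbb{RP}^2$, is made rationally convex by an arbitrarily small homeomorphism of $\mathbb C^2$. For every compact smooth $n$-manifold $M$, $n\ge1$, the least number of rational generators of $C(M)$ is $n$.*

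Homeomorphisms cannot be replaced by diffeomorphisms. A smooth rationally convex sphere in $\mathbb C^2$ would be homologically essential and of square zero in a Stein neighbourhood, contradicting the adjunction inequality (see [NS, §3]). Our generators are only continuous. We do not decide whether $S^2$ has two smooth rational generators.

### Method

Duval and Gayet [DG], following [DS, Ga], construct a holomorphic function whose weighted modulus $|f|e^{-k\phi}$ is bounded below on the given set. They obtain it from a sum of local pieces, each dominating in its own region, and they deal with a bad point by inserting an extra local piece there.

Our construction resembles theirs, but runs in the opposite order. We first fix the function, as a periodic sum of local pieces. Its rescaled zero sets are explicit models of Donaldson's hypersurfaces [Do]. We then move the set into the region where the weighted modulus is bounded below. The inserted local pieces are chosen to absorb the obstructions to this move.

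For $n=2$ they provide topologically trivial handles on the zero set. This use of Freedman's theorem goes back to Rudolph [Ru]. For $n\ge3$ they make the Whitney trick available in the complement of the zero set, much as loose charts do for Lagrangians in [EM].

## 2. Quoted results

An *$\varepsilon$-push* of a compact set $X$ is a homeomorphism of the ambient Euclidean space that moves points by at most $\varepsilon$ and is the identity outside the $\varepsilon$-neighbourhood of $X$. Besides general position, isotopy extension and the Whitney trick [RS], we use the following.

**(T1) Local unknotting** (Černavskiĭ, Miller, Connelly, Edwards; see [E1], [DV]). Let $X\subset\mathbb R^d$ be a compact polyhedron of dimension at most $d-3$. For each $\varepsilon>0$ there is $\delta>0$ such that every PL embedding of $X$ that is $\delta$-close to the inclusion is the restriction of a PL $\varepsilon$-push of $X$.

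**(T2) Štan'ko's theorem** ([Š]; see [E2], [DV]). A compact subset of $\mathbb R^d$, $d\ge5$, of dimension at most $q\le d-3$ can be re-embedded so that arbitrarily small homeomorphisms of $\mathbb R^d$ move it off any given compact polyhedron of dimension at most $d-q-1$.

**(T3) Surfaces in the 4-ball.** Let $J\subset S^3$ be a knot with Alexander polynomial $1$. It bounds a locally flat disc in $D^4$ whose complement has fundamental group $\mathbb Z$ (Freedman [FQ, 11.7B]). Any two locally flat orientable surfaces of genus three in $D^4$ with boundary $J$, whose complements have fundamental group $\mathbb Z$, are topologically ambient isotopic rel boundary (Conway–Powell [CP, Theorem 1.2]).

**(T4) A Milnor fibre.** Put
$$p(z)=z_1^{12}+z_2^{12}+z_3^2+\dots+z_n^2,\qquad F=\{p=1\},$$
with $p=z_1^{12}$ if $n=1$.

For $n=2$, the Milnor fibre in $S^3$ is the fibre surface of the torus link $T(12,12)$. Deleting letters from the braid word shows that it contains three split copies of the fibre surface of $T(4,5)$. By [BFLL, §2], each copy carries two classes with Seifert matrix $\left(\begin{smallmatrix}0&0\\1&1\end{smallmatrix}\right)$. By [BFLL, proof of Proposition 3], these six classes span the homology of a genus three subsurface $S_0$ whose boundary is a knot with Alexander polynomial $1$.

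For $n\ge3$, $F$ is $(n-2)$-connected [Mi], and its Seifert form $V$ is isomorphic up to sign to the one for $n=2$ [Sa]. Subtracting the first class of a pair from the second, we obtain spherical classes $\alpha,\beta\in H_{n-1}(F)$ with
$$V(\alpha,\alpha)=V(\beta,\beta)=V(\alpha,\beta)=0,\qquad V(\beta,\alpha)=\pm1. \tag{1}$$

## 3. A periodic hypersurface

Let $\Lambda=\mathbb Z[i]^n$, $\kappa\in2\pi\mathbb N$ and $\phi=\kappa|z|^2/2$. For $a\in\mathbb C^n$ put
$$L_af(z)=f(z-a)\,e^{\kappa(\bar a\cdot z-|a|^2/2)}.$$
Then $|L_af|e^{-\phi}$ is the translate of $|f|e^{-\phi}$ by $a$, and $L_aL_b=L_{a+b}$ for $a,b\in\Lambda$. The entire function
$$\theta_0=\sum_{a\in\Lambda}L_aq,\qquad q(z)=p(\sqrt\kappa\,z)-1,$$
is invariant under all $L_a$, $a\in\Lambda$. Each term dominates near its own centre: as $\kappa\to\infty$, we have $\theta_0(z/\sqrt\kappa)\to p(z)-1$ locally uniformly.

For any $w$, the invariant function $\sum_{a\in\Lambda}L_aL_w1$ has weighted modulus at least $1-\sum_{a\ne0}e^{-\kappa|a|^2/2}$ at $w$. This is positive for large $\kappa$, so finitely many invariant functions have no common zero. By Sard's theorem, adding a small generic combination of them to $\theta_0$ gives an invariant function $\theta$ with $0$ as a regular value. Invariance means
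$$\theta(z+a)=\theta(z)\,e^{\kappa(\bar a\cdot z+|a|^2/2)},\qquad a\in\Lambda. \tag{2}$$

For large $\kappa$, the set $H=\{\theta=0\}$ is a nonempty smooth $\Lambda$-periodic hypersurface. Let $W=\mathbb C^n\setminus H$, and let $\widetilde W=\{(z,w):e^w=\theta(z)\}$ be its infinite cyclic cover, with deck transformation $T(z,w)=(z,w+2\pi i)$. For $n$-cycles in $\widetilde W$ put
$$\lambda(x,y)=\sum_{r\in\mathbb Z}(x\cdot T^ry)\,t^r.$$
Then $\lambda(Tx,y)=t\lambda(x,y)$ and $\lambda(y,x)(t)=(-1)^n\lambda(x,y)(t^{-1})$.

**Lemma 4.** *If $\kappa$ is large and $\theta$ is close enough to $\theta_0$, the following hold.*

(i) *For $n=2$, there is a smooth closed 4-ball $B\subset\{|z|<1/2\}$, with $\partial B$ transverse to $H$, such that $H\cap B$ is a connected surface of genus three, its boundary is a knot with Alexander polynomial $1$, and $\pi_1(B\setminus H)=\mathbb Z$.*

(ii) *For $n\ge3$, over the ball of radius $1/2$ about any lattice point there are maps $\xi,\eta:S^n\to\widetilde W$ with*
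$$\lambda(\xi,\xi)=\lambda(\eta,\eta)=0,\qquad\lambda(\xi,\eta)=1-t.$$

*Proof.* These properties are stable under small perturbations of the function on a compact set. By (2), lattice translations lift to $\widetilde W$ and commute with $T$. So it suffices to find such objects, of any size, for the function $p-1$.

(i) The curve $F$ is the radial graph of $p^{-1/12}$ over the open page $\{p>0\}\cap S^3$. We may assume that $S_0$ lies in this open page. Choose a positive smooth function $\rho$ on $S^3$ such that, on the page, $\rho-p^{-1/12}$ has $0$ as a regular value and is nonnegative exactly on $S_0$. Let $B=\{sx:x\in S^3,\ 0\le s\le\rho(x)\}$. Then $F\cap B$ is the Seifert surface $S_0$ pushed into the ball. The complement of a pushed-in connected Seifert surface has fundamental group $\mathbb Z$.

(ii) Write $\zeta*z=(e^{\zeta/d_j}z_j)_j$, where the $d_j$ are the exponents in $p$. Thus $p(\zeta*z)=e^\zeta p(z)$. The action of real $\zeta$ identifies $\mathbb C^n$ with the cone on $S^{2n-1}$. For a sphere $x:S^{n-1}\to F$ and $|s|<\pi$, let $x_s$ be the projection of $(is)*x$ to $S^{2n-1}$. It lies in the page $\arg p=s$. The linking number of $x_s$ and $y_{s'}$ is $V(x,y)$ if $s<s'$, and $(-1)^nV(y,x)$ if $s>s'$.

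For $1\le c\le2$, let $\Gamma_c$ be the boundary of the half-strip $\{\operatorname{Re}\zeta\le c,\ |\operatorname{Im}\zeta|\le c\}$. The points $\zeta*x$, $\zeta\in\Gamma_c$, sweep out a singular $n$-sphere $A_cx$ in $\{p\ne1\}$ with both poles at the origin. Along $\Gamma_c$ the function $e^\zeta-1$ winds once. We can therefore lift $A_cx$ so that its poles are $o$ and $To$, where $o$ is a fixed point over the origin. Near $o$ it is the cone on $x_{-c}$, and near $To$ it is minus the cone on $x_c$. Its homotopy class does not depend on $c$.

The projections of $A_1x$ and $A_2y$ meet only at the origin, and the local intersection number of two cones is the linking number of their bases. Adding the four contributions gives, up to an overall sign,
$$\lambda(A_1x,A_2y)=(1-t^{-1})V(x,y)+(-1)^n(1-t)V(y,x).$$
By (1), we can take $\xi=A_1\alpha$ and $\eta=\pm A_2\beta$. ∎

Fix such a $\theta$. From now on, $C$ denotes constants depending only on $\theta$.

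**Lemma 5.** *Every compact set $K\subset W$ has a $C$-push $g$ such that, on $g(K)$,*
$$|\theta|e^{-\phi}\ge\frac1C\qquad\text{and}\qquad\Big|\frac{\partial_j\theta}{\kappa\theta}-\bar z_j\Big|\le C\quad(1\le j\le n).$$

*Proof.* By (2), the functions being estimated are periodic on $W$. So both bounds hold outside a fixed periodic tubular neighbourhood of $H$. The radial flow in a slightly larger tubular neighbourhood expels $K$ from the smaller one, and its orbits have bounded diameter. Cut this flow off away from $K$. ∎

The next lemma is a Lefschetz theorem for $W$ with bounded control, proved by Bott's method [Bo]. Recall that the real Hessian of a strictly plurisubharmonic function is positive definite on some real $n$-dimensional subspace.

**Lemma 6.** *Let $Q$ be a compact polyhedron of dimension at most $n$, and $Q_0$ a subpolyhedron. Let $f:Q\to\mathbb C^n$ be continuous, and suppose $\theta\circ f$ has a continuous logarithm on $Q_0$. Then there is $f':Q\to W$, equal to $f$ on $Q_0$, such that $|f'-f|\le C$ and $\theta\circ f'$ has a continuous logarithm on $Q$.*

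*Proof.* Let $\Lambda$ act on $\mathbb C^n\times S^1$ by $(z,u)\mapsto(z+a,e^{i\kappa\operatorname{Im}(\bar a\cdot z)}u)$. The quotient $P$ is a closed $(2n+1)$-manifold. By (2), the function
$$G(z,u)=\operatorname{Re}\big(\bar u\,\theta(z)\big)e^{-\phi(z)}$$
descends to $P$. Since $0$ is a regular value of $\theta$, it is a regular value of $G$.

Where $G<0$, write $u=-e^{is}\theta/|\theta|$ with $|s|<\pi/2$. Then
$$G=-e^{-\rho},\qquad\rho=\phi-\log|\theta|-\log\cos s.$$
Hence at every critical point with $G<0$ the Hessian of $G$ has at least $n+1$ positive directions. Perturb $G$ slightly, away from its zero set and without changing its sign, to a Morse function. Its negative critical points then have index at most $n$.

Consider the upward gradient flow for some metric on $P$. Its trajectories have uniformly bounded length. Indeed, the length is $\int dG/|\nabla G|$, and $|\nabla G|$ is at least a constant times the square root of the distance from $G$ to the set of critical values. The points that never enter $\{G>0\}$ form finitely many stable manifolds, of dimension at most $n$.

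Lift all this to $\mathbb C^n\times\mathbb R$. Extend the imaginary part of the given logarithm to a continuous function $v$ on $Q$. The map $(f,v)$ sends a neighbourhood of $Q_0$ into $\{G>0\}$. Since $n+n<2n+1$, a small perturbation rel $Q_0$ makes it miss the stable manifolds above. By compactness, the flow then carries it into $\{G>0\}$ in finite time. This set is forward invariant, so we can taper the flow time to zero on $Q_0$.

We obtain $(f',v')$ with $|f'-f|\le C$ and $\operatorname{Re}(e^{-iv'}\theta\circ f')>0$. In particular $\theta\circ f'$ has a logarithm. ∎

Put $\theta_k(z)=\theta(kz)$ and $W_k=\{\theta_k\ne0\}$. The main step is the following.

**Proposition 7.** *Let $X\subset\mathbb C^n$ be a finite union of $n$-faces of the cubical grid with vertices $m^{-1}\mathbb Z^{2n}$, where $m\in\mathbb N$, and let $\varepsilon>0$. For infinitely many integers $k$ there is an $\varepsilon$-push $g$ of $X$ with $g(X)\subset W_k$.*

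For $n=1$ the set $H$ is discrete, and a small generic translation, cut off away from $X$, suffices. Sections 4 and 5 treat the other cases.

## 4. Proof of Proposition 7 for n = 2

### Cords and handles

Let $S$ be a smooth oriented surface that is a closed subset of a smooth 4-manifold $M$. A *cord* is a smooth embedded arc that meets $S$ exactly in its endpoints and is not tangent to $S$ there. Homotopies of cords are taken through paths with the same properties, not necessarily embedded.

A *handle* is an embedded $[0,1]\times D^2$ all of whose lines $[0,1]\times\{x\}$ are cords. Its *core* is $[0,1]\times\{0\}$. *Surgery* replaces the two end discs by $[0,1]\times\partial D^2$. We always require the orientation of $S$ to extend over this annulus. The following facts are standard; compare [Boy].

**Lemma 8.** *Let $O\subset M$ be open.*

(i) *If two cords are homotopic in $O$, an isotopy of $(M,S)$ with compact support in $O$ carries one to the other. It can be taken stationary on any finite family of cords disjoint from both.*

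(ii) *If two handles in $O$ have the same core, an isotopy of $(M,S)$ with compact support in $O$ carries one onto the other.*

*Proof.* (i) Generic paths of the two endpoints in $S$ never collide and avoid finitely many given points. A generic homotopy of an arc in a 4-manifold is an isotopy and avoids finitely many given arcs. Apply isotopy extension.

(ii) After shrinking and linearizing, a handle is determined by a field of oriented 2-planes in the rank three normal bundle of its core. The values at the two ends are prescribed by the orientation of $S$. The Grassmannian of oriented 2-planes in $\mathbb R^3$ is the simply connected space $S^2$, so any two such fields are homotopic rel ends. Apply isotopy extension again. ∎

### Removing handles from H

Let $B$ be the ball of Lemma 4(i). Remove from it a boundary collar in which $H$ is a product, leaving a smaller closed ball $B'$. By (T3), $H\cap\partial B'$ bounds a locally flat disc $\Delta\subset B'$ with $\pi_1(B'\setminus\Delta)=\mathbb Z$. For a finite set $A\subset\Lambda$ put
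$$E=B'+A,\qquad\Sigma=(H\setminus E)\cup(\Delta+A).$$
Cords and handles for $\Sigma$ will mean those for the smooth pair $M=\mathbb C^2\setminus(\Delta+A)$, $S=H\setminus E$.

**Lemma 9.** (i) *There are disjoint handles for $\Sigma$, three in each collar $(B\setminus B')+a$, $a\in A$, and a homeomorphism $\psi$ supported in $B+A$, such that $\psi(H)$ is the result of surgery on $\Sigma$ along these handles.*

(ii) *Any two cords that miss $E$ and lie in a Euclidean ball of radius $\rho$ are homotopic in the concentric ball of radius $\rho+C$. The constant does not depend on $A$.*

*Proof.* (i) Attach three small trivial handles in each collar. This is a connected sum with three unknotted tori, so the complement of the surface in $B+a$ still has fundamental group $\mathbb Z$. Now apply the second part of (T3) in $B+a$.

(ii) The curve $H/\Lambda$ is the smooth zero divisor of a section of a positive line bundle on $\mathbb C^2/\Lambda$. By the Lefschetz theorem [Bo], it is connected and its fundamental group maps onto $\Lambda$. Hence $H$ is connected.

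By periodicity, any two points of $H$ are joined by a path in $H$ within distance $C$ of the segment between them. If the points are outside $E$, we can reroute the path through the collar annuli so that it misses $E$.

Join corresponding endpoints of the two cords by such paths. Push the resulting loop off $H$, using normal vector fields along the paths that agree with the directions of the cords at the ends. A full twist of one field changes the winding number of $\theta$ along the loop by $\pm1$. So we can make that winding number zero. It remains to contract this loop in $\mathbb C^2\setminus\Sigma$, within the stated ball.

By Lemma 6, the loop bounds a singular disc in $W$ within distance $C$ of its convex hull. Make the disc transverse to $\partial E$, and consider a component $D$ of the preimage of a ball $B'+a$. The map
$$H_1(\partial B'\setminus H)\to H_1(B'\setminus H)$$
is an isomorphism, so the image of $\partial D$ has total linking number zero with the knot $H\cap(\partial B'+a)$. The group $\pi_1(B'\setminus\Delta)=\mathbb Z$ is also detected by this linking number. Hence the map on $\partial D$ extends to a map $D\to(B'\setminus\Delta)+a$. Making this replacement for every $D$ gives the required contraction. ∎

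### Moving the complex

It is enough to prove the following statement.

> There is an absolute constant $C_0$ such that, for every finite union $X_1$ of 2-faces of the unit grid and all sufficiently large integers $N$, some $C_0N$-push of $NX_1$ moves it off $H$.

Indeed, we can subdivide the grid in Proposition 7 until $C_0/m<\varepsilon$, take $k=mN$, and rescale.

Translate the unit grid by a small generic vector so that $H$ is transverse to all its faces. This costs only a bounded push. Write $X$ for the translate of $NX_1$. It is a complex of squares of side $N$, with combinatorics independent of $N$. By periodicity, each square meets $H$ in $O(N^2)$ points. The constants in $O(\cdot)$ may depend on $X_1$.

**Step 1: making the intersection numbers zero.** The cochain $\sigma\mapsto\sigma\cdot H$ is a cocycle on the whole grid of side $N$. Its restriction to $X$ is therefore the coboundary of an integral 1-cochain $b$. Using a fixed right inverse of the coboundary operator on its image, we can take $b=O(N^2)$.

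For each edge $e$, take $|b(e)|$ small 3-discs normal to $e$, all disjoint and missing $H$. The boundary of each meets every square adjacent to $e$ once. Orient these spheres so as to cancel the intersection cochain. Connect them to $H$ by disjoint thin handles of diameter at most $C$, which miss $X$ and the interiors of the 3-discs.

Each connected sum is realized by an ambient isotopy supported near the union of a handle and its 3-disc. These supports are disjoint. So the new surface is $\varphi(H)$, where $\varphi$ is a smooth $C$-push of $X$.

Put $X'=\varphi^{-1}(X)$. Each face $\sigma'=\varphi^{-1}(\sigma)$ meets $H$ transversally in $O(N^2)$ interior points, with total sign zero. Pair points of opposite signs, and join the pairs by disjoint arcs $\gamma_j$ in the interiors of the faces.

**Step 2: reserving handles.** For each arc $\gamma_j\subset\sigma'$ choose a lattice point $a_j$, all distinct, such that $B+a_j$ misses $X'$ and lies in a 4-cube of side $N$ having $\sigma$ as a face. This is possible for large $N$: there are $O(N^2)$ arcs in total, while each cube contains at least $N^4/2$ suitable lattice points.

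Apply Lemma 9 with $A=\{a_j\}$. Then $\Sigma\cap X'=H\cap X'$, and the $\gamma_j$ are cords for $\Sigma$. Let $c_j$ be the core of one of the three handles in $B+a_j$. Call the other two handles *unused*.

**Step 3: moving the cores.** Let $O_\sigma$ be the open ball of radius $3N$ about the centre of $\sigma$. For large $N$, Lemma 9(ii) shows that $c_j$ and $\gamma_j\subset\sigma'$ are homotopic in $O_\sigma$. Using Lemma 8(i), move $c_j$ to $\gamma_j$ inside $O_\sigma$, one cord at a time, keeping all other cores fixed in their current positions.

We order these moves as follows. Each ball $O_\sigma$ meets fewer than $\nu$ others, where $\nu$ is an absolute constant. Colour the squares with $\nu$ colours so that balls of the same colour are disjoint, and treat one colour after another. All the moves of one colour together displace points by at most $6N$.

The composite diffeomorphism $\Phi$ therefore preserves $\Sigma$, is supported in $\bigcup O_\sigma$, and moves points by at most $6\nu N$. It takes each $c_j$ to $\gamma_j$ and fixes the unused cores.

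**Step 4: adjusting the handles.** The images of the handles under $\Phi$ are disjoint compact sets of diameter at most $12\nu N+1$. Choose disjoint small neighbourhoods of them in $M$, and apply Lemma 8(ii) in each.

- Shrink each unused handle until it misses $X'$.
- Replace the handle with core $\gamma_j\subset\sigma'$ by a thin normal disc bundle of $\sigma'$ over $\gamma_j$, whose end fibres lie in $\Sigma$. This satisfies the orientation condition because the endpoints have opposite signs.

Let $\Psi$ be the resulting diffeomorphism. It preserves $\Sigma$ and moves points by at most $12\nu N+2$.

Surgery along the new handles removes every point of $\Sigma\cap X'$ and creates no new intersections. Thus $\Psi\Phi\psi(H)$ misses $X'$, and $(\Psi\Phi\psi)^{-1}\varphi^{-1}$ moves $X$ off $H$. Including the initial translation, this is a $C_0N$-push for large $N$, with $C_0=18\nu+4$. ∎

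## 5. Proof of Proposition 7 for n ≥ 3

By (T1), it suffices to find, for a given $\delta>0$ and all large $k$, a PL embedding $X\to W_k$ that is $\delta$-close to the inclusion.

Fix a triangulation of $X$ of mesh $\mu<\delta/20$. Let $Z$ be its $(n-1)$-skeleton and $\sigma_1,\sigma_2,\dots$ its oriented $n$-simplices. For each $i\le j$ with $\sigma_i\cap\sigma_j\ne\emptyset$, fix a point $q_{ij}\notin X$ within distance $\mu$ of $\sigma_i\cap\sigma_j$. Choose these points distinct. Below, $o(1)$ refers to $k\to\infty$. We use Lemmas 4 and 6 after rescaling by $1/k$.

**Step 1: a map with double points.** By Lemma 6 and general position, there is a PL embedding $Z\to W_k$, within $o(1)$ of the inclusion, along which $\theta_k$ has a logarithm. By (T1), it extends to a PL homeomorphism $g$ of $\mathbb C^n$ within $o(1)$ of the identity. The logarithm of $\theta_k\circ g$ extends to a neighbourhood of $Z$ in $X$.

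Apply Lemma 6 and general position again. We get a PL map $f:X\to W_k$, within $o(1)$ of the inclusion, with these properties:

- $f=g$ near $Z$, and $f^{-1}(g(Z))=Z$;
- the only singularities of $f$ are finitely many transverse double points;
- $\theta_k\circ f$ has a continuous logarithm $\ell$.

Let $\widetilde\Omega$ be the part of the cyclic cover of $W_k$ lying over $\Omega=W_k\setminus g(Z)$. The map $(f,\ell)$ makes the interior of $\sigma_i$ a locally finite cycle $s_i$ in $\widetilde\Omega$. Except when $i=j$ and $r=0$, the supports of $s_i$ and $T^rs_j$ meet in a finite set. So $s_i\cdot T^rs_j$ is defined, and it is unchanged by adding boundaries of compact chains.

We shall modify $f$ by *adding spheres*. Given a map $S^n\to\widetilde\Omega$, join it to $s_i$ by a path, form the connected sum on a small disc in the interior of $\sigma_i$, and restore general position. This preserves the three properties above and adds the class of the sphere to $s_i$. The projection of the path can be taken within $o(1)$ of a straight segment. Indeed, the complement of $\Omega$ has codimension two, and there are meridians of $\{\theta_k=0\}$ within $o(1)$ of every point with which to change sheets.

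**Step 2: ordinary intersection numbers.** The compact cycle $e_i=f(\sigma_i)-g(\sigma_i)$ lies in $\mathbb C^n\setminus g(Z)$. It bounds an $(n+1)$-chain in an $o(1)$-neighbourhood of $\sigma_i$. In general position this chain meets $g(Z)$ in finitely many points. So $e_i$ is homologous in $\mathbb C^n\setminus g(Z)$ to a sum of tiny spheres around those points. These spheres lie in $\Omega$, because $g(Z)\subset W_k$.

Add lifts of their negatives to $s_i$. Afterwards every $e_i$ is a boundary in $\mathbb C^n\setminus g(Z)$. As $g$ is injective, it follows that
$$\sum_r s_i\cdot T^rs_j=0\qquad(i\ne j). \tag{3}$$
Each $f(\sigma_i)$ still lies within $o(1)$ of $\sigma_i$. So for large $k$ disjoint simplices have disjoint images, and $f(X)$ misses fixed disjoint balls about the points $q_{ij}$.

**Step 3: equivariant intersection numbers.** Put
$$I_{ij}=\sum_r(s_i\cdot T^rs_j)\,t^r\quad(i<j),\qquad I_{ii}=\sum_{r>0}(s_i\cdot T^rs_i)(t^r-1).$$
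All these Laurent polynomials vanish at $t=1$, by (3). Write $I_{ij}=-(1-t)Q_{ij}$ with $Q_{ij}\in\mathbb Z[t^{\pm1}]$. If $\sigma_i\cap\sigma_j=\emptyset$, then $I_{ij}=0$.

For each remaining pair $i\le j$, take the spheres $\xi_{ij},\eta_{ij}$ of Lemma 4(ii) within $o(1)$ of $q_{ij}$. Add $Q_{ij}(T)\xi_{ij}$ to $s_i$, and add $\eta_{ij}$ to $s_j$.

The projections of these spheres miss the previous image $f(X)$, and those belonging to different pairs miss each other. For $i<j$, the polynomial $I_{ij}$ therefore changes by
$$\lambda(Q_{ij}(T)\xi_{ij},\eta_{ij})=(1-t)Q_{ij}=-I_{ij}.$$
For $r>0$, the number $s_i\cdot T^rs_i$ changes by the coefficient of $t^r$ in $-I_{ii}(t)-(-1)^nI_{ii}(t^{-1})$. The numbers for disjoint simplices do not change.

Thus all the numbers $s_i\cdot T^rs_j$ that are defined now vanish. Moreover, $f(\sigma_i)$ lies within distance $2\mu$ of $\sigma_i$.

**Step 4: the Whitney trick.** Say that an ordered double point $(x,y)$ has *type* $(i,j,r)$ if $x\in\sigma_i$, $y\in\sigma_j$ and $\ell(x)-\ell(y)=2\pi\sqrt{-1}\,r$. Order each double point so that $i\le j$, with $r\ge0$ when $i=j$.

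By Step 3, the signed count of each type other than $(i,i,0)$ is zero. Whitney's local self-intersections have type $(i,i,0)$ and can be given either sign. Introduce enough of them to make these counts zero as well.

Now pair the double points so that paired points $(x,y)$ and $(x',y')$ have the same type and opposite signs. Join $x$ to $x'$ and $y$ to $y'$ by arcs in the open simplices, all disjoint. The two arcs of a pair map to a Whitney circle of diameter at most $10\mu$. The change of $\log\theta_k$ around it is
$$\ell(x')-\ell(x)+\ell(y)-\ell(y')=0.$$
By Lemma 6, the circle bounds a disc in $W_k$ of diameter less than $11\mu$.

Since $n\ge3$, general position makes these discs embedded and disjoint, with interiors missing $f(X)$. Perform the Whitney moves in disjoint small regular neighbourhoods of the discs in $W_k$. The result is a PL embedding $X\to W_k$ within $14\mu<\delta$ of the inclusion. ∎

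## 6. From polyhedra to thin sets

**Lemma 10.** *Let $K$ be thin and $\varepsilon>0$. There is a complex $X$ as in Proposition 7, contained in the $\varepsilon$-neighbourhood of $K$, such that $K$ can be carried into any neighbourhood of $X$ by an $\varepsilon$-push. In particular $\dim K\le n$.*

*Proof.* Choose $m$ so that the cubes of the grid $m^{-1}\mathbb Z^{2n}$ have diameter less than $\varepsilon/4$. Let $\Gamma$ be the dual $(n-1)$-skeleton. It consists of the points with at least $n+1$ real coordinates in $m^{-1}(\mathbb Z+\frac12)$. Take a compact polyhedron $\Gamma'\subset\Gamma$ that lies within $\varepsilon/4$ of $K$ and contains all points of $\Gamma$ within $\varepsilon/8$ of $K$.

By thinness and general position, the inclusion of $\Gamma'$ is a limit of PL embeddings that miss $K$. By (T1), some $\varepsilon/10$-push $g$ of $\Gamma'$ moves it off $K$. (For $n=1$, the set $\Gamma'$ is finite and this is obvious.) Hence $K_1=g^{-1}(K)$ misses $\Gamma$.

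Let $X$ be the union of the $n$-faces of the cubes that meet $K_1$. The flow $\dot x_i=-\sin(2\pi mx_i)$ preserves each cube. Every point of $K_1$ has at least $n$ coordinates uniformly away from $m^{-1}(\mathbb Z+\frac12)$, so the flow drives $K_1$ uniformly towards $X$. Cut it off outside a small neighbourhood of these cubes. This gives the required pushes.

Composing with a neighbourhood retraction onto $X$ gives maps of $K$ to $n$-dimensional polyhedra with arbitrarily small fibres. Hence $\dim K\le n$ [HW]. ∎

**Proof of (a) ⇒ (c).** For $\delta>0$, let $\mathcal O_\delta$ be the set of $h\in\mathcal H(U)$ such that each $\bar z_j$ is at distance less than $\delta$ from $R(h(K))$. This set is open. By the Stone–Weierstrass theorem, $\bigcap_{\delta}\mathcal O_\delta$ is exactly the set in (c). By Baire's theorem, it suffices to show that each $\mathcal O_\delta$ is dense.

Let $h\in\mathcal H(U)$ and let $\varepsilon>0$ be small. The set $K'=h(K)\subset U$ is thin. Choose $X$ for it by Lemma 10. By Proposition 7, choose $k$ with $C/k<\min(\varepsilon,\delta)$ and an $\varepsilon$-push $g_2$ of $X$ with $g_2(X)\subset W_k$. Then choose an $\varepsilon$-push $g_1$ of $K'$ that carries it into $g_2^{-1}(W_k)$.

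By Lemma 5, there is a $C/k$-push $g_3$ of $g_2g_1(K')$ such that, with $g=g_3g_2g_1$,
$$\Big|\frac{(\partial_j\theta)(kz)}{\kappa k\,\theta(kz)}-\bar z_j\Big|\le\frac Ck<\delta\qquad\text{on }g(K').$$
The quotient belongs to $R(g(K'))$, as one sees by replacing $\theta$ with its Taylor polynomials. Since $g$ is a $3\varepsilon$-push of $K'$, we have $gh\in\mathcal O_\delta$ for small $\varepsilon$. Finally, $gh\to h$ as $\varepsilon\to0$. ∎

The implication (c) ⇒ (b) is immediate.

## 7. The converse, and Theorem 2

**Proof of (b) ⇒ (a).** Thinness is invariant under homeomorphisms, so we may assume $R(K)=C(K)$. Write $\mathbb B(a,\rho)$ for an open Euclidean ball. We claim that, for $0\le i\le n-1$, every map
$$f:\partial D^i\to\mathbb B(a,\rho)\setminus K$$
extends to a map $D^i\to\mathbb B(a,2\rho)\setminus K$. Thinness follows from this by induction over the skeleta of a fine triangulation.

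Normalize $a=0$ and $\rho=1$. Choose a rational function $r$ without poles on $K$ such that $\big|r-|z|^2\big|<1/2$ on $K$. Being rationally convex, $K$ has a basis of pseudoconvex neighbourhoods. Choose one, $\Omega$, that misses $f(\partial D^i)$ and on which $r$ is holomorphic and the inequality persists.

Let $\psi$ be a smooth strictly plurisubharmonic exhaustion of $\Omega$, negative on $K$, with $0$ as a regular value. Put $\chi=c-\operatorname{Re}r$, where $c\in(2,3)$ is chosen so that $d\chi$ and $d\psi$ are independent along the compact *corner* $\{\chi=\psi=0\}$. Define
$$N=\{\psi<0,\ \chi>0\},\qquad\tau=-\chi/\psi:N\to(0,\infty).$$
We have $\chi>1/2$ on $\Omega\cap\mathbb B(0,1)$, and
$$K\cap\mathbb B(0,1)\subset N\subset\mathbb B(0,2).$$

At a critical point of $\tau$ with value $s$, the Hessian of $\tau$ is a positive multiple of the Hessian of $\chi+s\psi$. This function is strictly plurisubharmonic, so there are at least $n$ positive directions.

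Choose $0<\tau_0<\tau_1$ such that $\tau>2\tau_0$ on $N\cap\mathbb B(0,1)$ and $\tau<\tau_1-1$ on $N\cap K$. The set $\{\tau_0\le\tau\le\tau_1+1\}$ is compact apart from its end at the corner. Near the corner, $\tau$ is a function of the polar angle in the $(\chi,\psi)$-plane and has no critical points. After a small compactly supported perturbation, $\tau$ is Morse on this set, with all indices at most $n$.

Take an upward gradient-like vector field that, near the corner, rotates $(\chi,\psi)$ and preserves $\chi^2+\psi^2$. Cut it off between the levels $\tau_1+\frac12$ and $\tau_1+1$. Since $\tau\to\infty$ along $\partial N\cap\mathbb B(0,1)$, the field extends smoothly by zero to $\mathbb B(0,1)\setminus N$. Its forward flow is complete on $\mathbb B(0,1)\cup\{\tau>\tau_0\}$, and it fixes $f(\partial D^i)$.

Extend $f$ over $D^i$ inside $\mathbb B(0,1)$. As $i+n<2n$, a generic extension misses the stable manifolds of the critical points. By compactness, the flow carries it in finite time into the open, forward invariant set
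$$\{\tau>\tau_1\}\cup\big(\mathbb B(0,1)\setminus N\big).$$
This set lies in $\mathbb B(0,2)\setminus K$, which proves the claim. ∎

**End of the proof of Theorem 1.** Thin sets have dimension at most $n$, by Lemma 10. Conversely, a compact set of dimension at most $1$ in $\mathbb C$ is nowhere dense, hence thin. A compact set of dimension at most $2$ in $\mathbb R^4$ is nowhere dense and separates no open ball [HW, Chapter IV]. So maps of finite graphs can be approximated by maps that avoid it, and it is thin. ∎

**Proof of Theorem 2.** A system of $n$ rational generators embeds $Y$ onto a set $K\subset\mathbb C^n$ with $R(K)=C(K)$. Theorem 1 gives $\dim Y\le n$.

Conversely, suppose that $\dim Y\le n$ and that $Y$ embeds in $\mathbb R^{2n}$. For $n\le2$ the image is thin. For $n\ge3$, (T2) with $d=2n$ and $q=n$ gives a thin re-embedding. Compose this embedding with the homeomorphism of Theorem 1. Its $n$ coordinates are rational generators of $C(Y)$. ∎

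## References

[BFLL] S. Baader, P. Feller, L. Lewark, L. Liechti, *On the topological 4-genus of torus knots*, Trans. Amer. Math. Soc. 370 (2018); arXiv:1509.07634.

[Bo] R. Bott, *On a theorem of Lefschetz*, Michigan Math. J. 6 (1959).

[Boy] J. Boyle, *Classifying 1-handles attached to knotted surfaces*, Trans. Amer. Math. Soc. 306 (1988).

[BS] L. Broemeling, R. Shafikov, *Rationally convex embeddings of real surfaces into $\mathbb C^2$*, arXiv:1811.01423.

[CE] K. Cieliebak, Y. Eliashberg, *The topology of rationally and polynomially convex domains*, Invent. Math. 199 (2015).

[CP] A. Conway, M. Powell, *Embedded surfaces with infinite cyclic knot group*, Geom. Topol. 27 (2023); arXiv:2009.13461.

[DV] R. Daverman, G. Venema, *Embeddings in Manifolds*, Amer. Math. Soc., 2009.

[Do] S. K. Donaldson, *Symplectic submanifolds and almost-complex geometry*, J. Differential Geom. 44 (1996).

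[DG] J. Duval, D. Gayet, *Rational convexity of non generic immersed Lagrangian submanifolds*, Math. Ann. 345 (2009).

[DS] J. Duval, N. Sibony, *Polynomial convexity, rational convexity, and currents*, Duke Math. J. 79 (1995).

[E1] R. D. Edwards, *The equivalence of close piecewise linear embeddings*, General Topology Appl. 5 (1975).

[E2] R. D. Edwards, *Demension theory, I*, in Lecture Notes in Math. 438, Springer, 1975.

[EM] Y. Eliashberg, E. Murphy, *Lagrangian caps*, Geom. Funct. Anal. 23 (2013).

[FQ] M. Freedman, F. Quinn, *Topology of 4-Manifolds*, Princeton Univ. Press, 1990.

[Ga] D. Gayet, *Convexité rationnelle des sous-variétés immergées lagrangiennes*, Ann. Sci. École Norm. Sup. 33 (2000).

[Go] R. Gompf, *Creating Stein surfaces by topological isotopy*, arXiv:2002.02042.

[GS] P. Gupta, R. Shafikov, *Rational and polynomial density on compact real manifolds*, arXiv:1602.05872.

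[HW] W. Hurewicz, H. Wallman, *Dimension Theory*, Princeton Univ. Press, 1941.

[MT] T. Mark, B. Tosun, *On contact type hypersurfaces in 4-space*, arXiv:2008.02755.

[Mi] J. Milnor, *Singular Points of Complex Hypersurfaces*, Princeton Univ. Press, 1968.

[NRS] S. Nemirovski, J. Reppekus, N. Shcherbina, *Hulls and boundaries*, arXiv:2605.25800.

[NS] S. Nemirovski, K. Siegel, *Rationally convex domains and singular Lagrangian surfaces in $\mathbb C^2$*, Invent. Math. 203 (2016).

[RS] C. Rourke, B. Sanderson, *Introduction to Piecewise-Linear Topology*, Springer, 1972.

[Ru] L. Rudolph, *Some topologically locally-flat surfaces in the complex projective plane*, Comment. Math. Helv. 59 (1984).

[Sa] K. Sakamoto, *The Seifert matrices of Milnor fiberings defined by holomorphic functions*, J. Math. Soc. Japan 26 (1974).

[SS] R. Shafikov, A. Sukhov, *Rational approximation and Lagrangian inclusions*, Enseign. Math. 62 (2016).

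[Š] M. A. Štan'ko, *Approximation of compacta in $E^n$ in codimension greater than two*, Mat. Sb. 90 (1973).

[St] E. L. Stout, *Polynomial Convexity*, Birkhäuser, 2007.

[VZ] D. G. Vodovoz, M. G. Zaidenberg, *On the number of generators in the algebra of continuous functions*, Math. Notes 10 (1971).
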